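# A short proof of mutual stationarity at successors of singular cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adolf and Ben-Neria proved that, relative to an $(\omega+2)$-strong cardinal, it is consistent that all sequences of stationary sets $S_n\subseteq\aleph_{\omega\cdot n+1}$ of bounded cofinality are mutually stationary. We give a short proof of this theorem, and of its companion results, from the same large cardinal hypotheses. We isolate a property of Fubini products of club filters that implies mutual stationarity, holds after ordinary Prikry forcing, and is preserved by products of Lévy collapses.

## 1. Introduction

Throughout, $L$ is a set of regular uncountable cardinals of order type at most $\omega$. A *stationary sequence on $L$* is a sequence $\langle S_\lambda:\lambda\in L\rangle$ with each $S_\lambda$ stationary in $\lambda$. It is *mutually stationary* if every structure in a countable language whose universe includes $\sup L$ has an elementary substructure $X$ with $\sup(X\cap\lambda)\in S_\lambda$ for all $\lambda\in L$. We write $\mathrm{MS}(L)$ for the following statement.

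> For every infinite cardinal $\eta$, every stationary sequence $\langle S_\lambda:\lambda\in L,\ \lambda>\eta\rangle$ with all $S_\lambda\subseteq\operatorname{cof}({\le}\eta)$ is mutually stationary.

As in [1] (see the proof of Theorem 1 there), the sequence starts above the bound on the cofinalities.

### Previous results

Foreman and Magidor [5] introduced mutual stationarity and proved the case $\eta=\omega$ in ZFC. Cummings, Foreman and Magidor [4] proved that all stationary sequences on a Prikry sequence are mutually stationary. Koepke [7] collapsed their model to obtain the case of cofinality $\omega_1$ on $\aleph_3,\aleph_5,\dots$. Ben-Neria [3] obtained every fixed cofinality on the $\aleph_n$ from infinitely many supercompact cardinals.

Woodin asked about the cardinals $\aleph_{\omega\cdot n+1}$. Adolf and Ben-Neria [1] answered his question, and to my knowledge theirs is the only proof in the literature. The next two statements give their Theorems 1 and 2. A cardinal $\kappa$ is *$\tau$-strong* if it is the critical point of an elementary $j:V\to M$ with $V_{\kappa+\tau}\subseteq M$.

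**Theorem A.** If $\kappa$ is $(\omega+2)$-strong, then some generic extension satisfies $\mathrm{MS}(\{\aleph_{\omega\cdot n+1}:n<\omega\})$.

**Theorem B.** Let $\kappa$ be $\omega$-strong. Successors below are computed in $V$.

1. Some cardinal-preserving generic extension has an increasing sequence of cardinals $\langle\mu_n\rangle$ such that $\mathrm{MS}(\{\mu_n^{+m}:n<\omega,\ 1<m<k_n\})$ holds for every sequence $\langle k_n\rangle$ of natural numbers.
2. For a fixed sequence of integers $k_n\ge2$, this instance of MS can be obtained in an extension where $\{\aleph_\ell:1\le\ell<\omega\}=\{\mu_n^{+m}:n<\omega,\ 2\le m\le k_n\}$.

They derive both theorems from a general proposition about a Prikry forcing with interleaved collapses [1, §4]. We obtain its conclusion too, using a different forcing.

**Theorem C.** Assume GCH. Let $j:V\to M$ have critical point $\kappa$, and let $\tau_n<\kappa$ be successor ordinals with $\mathcal P(\kappa^{+\tau_n})\subseteq M$ for all $n<\omega$. Some generic extension contains a Prikry sequence $\langle\kappa_n\rangle$ for $\kappa$ such that, with successors computed in $V$:

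1. its uncountable cardinals below $\kappa$ are $\omega_1$ and the $V$-cardinals in the intervals $[\kappa_n^{++},\kappa_n^{+\tau_n+1}]$;
2. $\mathrm{MS}(L)$ holds whenever $L$ consists of finitely many regular cardinals from each interval $[\kappa_n^{++},\kappa_n^{+\tau_n}]$.

### What is new

The contribution is the proof. In [1], the substructure is built by a simultaneous transfinite recursion on conditions and on names for an internally approachable chain. That construction uses generators of measures and end-extension lemmas. It is then repeated for the forcing with interleaved collapses, using a strong Prikry lemma for that forcing and a generic version of Rudin–Keisler capturing.

We replace this machinery by one notion, *Fubini stationarity*, and three independent short arguments.

- Fubini stationarity implies mutual stationarity, by taking a single Skolem hull (Lemma 1).
- It holds after ordinary Prikry forcing, by a counting argument and one countable intersection (Proposition 2).
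- It is preserved by products of collapses, by an induction on the number of factors (Proposition 3). This is a ZFC theorem that involves no measures.

The proofs of Theorems A and B also dispense with the GCH assumption of [1].

Three ideas are borrowed. Collapsing after Prikry forcing is Koepke's plan [7]. Using strongness to choose a suitable point of a stationary set of $M$ is the idea behind capturing in [1]; we prove what we need in Step 2 of Proposition 2. Choosing suprema from the top down goes back to Baumgartner [2]. The proofs quote only textbook facts [6].

## 2. Fubini stationarity

Let $a,b$ denote finite sets of regular uncountable cardinals. Let $\prod a$ be the set of functions $y$ on $a$ with $y(\lambda)<\lambda$ for all $\lambda\in a$. If $a$ lies entirely below $b$, we identify $\prod(a\cup b)$ with $\prod a\times\prod b$. For $B\subseteq\prod(a\cup b)$ and $x\in\prod b$, we then write
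$$B/x=\{y\in\textstyle\prod a:(y,x)\in B\}.$$

Define *large* sets by recursion. The only large subset of $\prod\emptyset=\{\emptyset\}$ is $\{\emptyset\}$. If $\lambda$ lies above $a$, then $B\subseteq\prod a\times\lambda$ is large if $B/\delta$ is large for all $\delta$ in some club of $\lambda$. Thus the large sets form the Fubini product of the club filters, with the largest coordinate quantified first.

A *box* in $\prod a$ is a product $\prod_{\lambda\in a}S_\lambda$ of stationary sets. Immediate inductions on $|a|$ and $|b|$, respectively, give the following.

**(F1)** The large subsets of $\prod a$ form a filter, which is closed under intersections of fewer than $\min a$ sets (of any number if $a=\emptyset$). Every large set meets every box.

**(F2)** If $a$ lies below $b$, then $B\subseteq\prod(a\cup b)$ is large if and only if $\{x\in\prod b:B/x\text{ is large}\}$ is large.

**Definition.** A stationary sequence $\langle S_\lambda:\lambda\in L\rangle$ is *Fubini stationary* if, whenever a large set $B(a)\subseteq\prod a$ is given for each finite initial segment $a$ of $L$, there is $x\in\prod_{\lambda\in L}S_\lambda$ with $x{\restriction}a\in B(a)$ for all these $a$.

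We may always assume that the sets $B(a)$ are *closed under restriction*, meaning that $y\in B(a)$ implies $y{\restriction}a'\in B(a')$ for every initial segment $a'$ of $a$. Indeed, the members of $B(a)$ with this property form a large set, by (F1) and (F2). In particular, by (F1), every stationary sequence on a finite $L$ is Fubini stationary.

**Lemma 1.** Let $\eta<\min L$ be an infinite cardinal. If $\langle S_\lambda:\lambda\in L\rangle$ is Fubini stationary and all $S_\lambda\subseteq\operatorname{cof}({\le}\eta)$, then it is mutually stationary.

*Proof.* Fix a structure, with Skolem functions. For $\delta<\sup L$, let $c_\delta$ be a cofinal subset of $\delta$ of size at most $\eta$ if there is one, and let it be empty otherwise. For a function $y$ into $\sup L$, put $c(y)=\bigcup_{\delta\in\operatorname{ran}y}c_\delta$.

Let $B(a)$ be the set of $y\in\prod a$ such that, for each $\lambda\in a$,
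$$y(\lambda)\text{ is a limit ordinal and }\operatorname{Hull}(c(y))\cap\lambda\subseteq y(\lambda).\tag{1}$$
To see that $B(a)$ is large, it suffices by (F1) to consider one $\lambda\in a$. Fix the part $z$ of $y$ above the coordinate $\lambda$. Since $|c(z)|\le\eta<\lambda$, club many limit ordinals $\delta<\lambda$ lie above $a\cap\lambda$ and satisfy
$$\operatorname{Hull}(\delta\cup c(z))\cap\lambda=\delta.$$
If $y(\lambda)$ is such a $\delta$, then $c(y)\subseteq\delta\cup c(z)$ whatever the lower coordinates are, so (1) holds. Hence $B(a)$ is large.

Take $x$ as in the definition, and let
$$X=\operatorname{Hull}(c(x))=\bigcup_a\operatorname{Hull}(c(x{\restriction}a)).$$
For $\lambda\in L$ we have $c_{x(\lambda)}\subseteq X\cap\lambda\subseteq x(\lambda)$. Therefore $\sup(X\cap\lambda)=x(\lambda)\in S_\lambda$. ∎

## 3. Prikry forcing

Fix an elementary $j:V\to M$ with critical point $\kappa$, and a function $h:\kappa\to\kappa$, such that
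$$\mathcal P(\lambda)\subseteq M\quad\text{for all }\lambda<j(h)(\kappa).\tag{$*$}$$
Let $U=\{A\subseteq\kappa:\kappa\in j(A)\}$. Conditions in Prikry forcing are pairs $(s,A)$, where $s$ is a finite increasing sequence from $\kappa$ and $A\in U$ lies above $s$. We use three standard facts [6, Chapter 21].

- The forcing preserves cardinals and does not change $V_\kappa$.
- If $(s,A)$ forces $\dot z$ to lie in a given ground model set of size less than $\kappa$, then some $(s,A')\le(s,A)$ decides $\dot z$. This is the Prikry property together with $\kappa$-completeness.
- If $A_s\in U$ for each $s$, then the diagonal intersection $\{\alpha:\alpha\in A_s\text{ for all }s\text{ below }\alpha\}$ is in $U$.

Let $\vec\kappa=\langle\kappa_n:n<\omega\rangle$ be the generic sequence. We take it to consist of inaccessible cardinals. In $V[\vec\kappa]$, call $L\subseteq\kappa$ *admissible* if each $L\cap\kappa_n$ is finite and, for all sufficiently large $n$,
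$$L\cap[\kappa_n,\kappa_{n+1})\subseteq(2^{\kappa_n},h(\kappa_n)).\tag{2}$$
Subsets of admissible sets are admissible.

**Proposition 2.** In $V[\vec\kappa]$, every stationary sequence on an admissible set is Fubini stationary.

*Proof.* Let $(t,A)$ force that $\dot L$ is admissible, that $\langle\dot S_\lambda\rangle$ is a stationary sequence on it, and that the sets $\dot B(a)$ are large and closed under restriction. We find an extension forcing that the required $x$ exists. By extending, we may assume that $t\neq\emptyset$ and that (2) is forced for all $n\ge|t|-1$.

A *stem* is a finite increasing sequence obtained by appending zero or more elements of $A$ to $t$. We write $s\alpha$ for $s^\frown\langle\alpha\rangle$.

**Step 1: decide the data.** Let $s$ be a stem of length $n$, and let $p_s=(s,A\setminus(\max s+1))$. By (2), $p_s$ forces $\dot L\cap\dot\kappa_n\subseteq\beta$, where $\beta=\max\{\max s,h(\max s)\}<\kappa$. So it forces the three objects
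$$\dot L\cap\dot\kappa_n,\qquad\prod_{\lambda\in\dot L\cap\dot\kappa_n}\dot S_\lambda,\qquad\dot B(\dot L\cap\dot\kappa_n)$$
to lie in $V_{\beta+\omega}$. After shrinking $A$ by a diagonal intersection, we may assume that every $p_s$ decides them. Call the values $a_s$, $P_s$ and $B_s$.

As $V_\kappa$ is unchanged, $P_s$ is a box in $\prod a_s$ and $B_s$ is large in $V$. For each stem $s$ and each $\alpha\in A$ above $s$, we have $p_{s\alpha}\le p_s$. Hence
$$a_{s\alpha}=a_s\cup b_{s\alpha},\qquad P_{s\alpha}=P_s\times Q_{s\alpha},$$
where $a_s\subseteq\alpha$, $b_{s\alpha}\subseteq(2^\alpha,h(\alpha))$, and $Q_{s\alpha}$ is a box in $\prod b_{s\alpha}$.

A *system* is a family $D=\langle D_s:s\text{ a stem}\rangle$ of large sets $D_s\subseteq\prod a_s$. For example, $B=\langle B_s\rangle$ is a system. Systems are subsets of $V_\kappa$, so there are at most $2^\kappa$ of them.

**Step 2: choose one point that works for all systems.** Fix a stem $s$. Since $\kappa\in j(A)$, the sequence $s\kappa$ is a stem in the sense of $M$. Put $b^*=j(b)_{s\kappa}$ and $Q^*=j(Q)_{s\kappa}$. In $M$, the set $b^*$ consists of finitely many regular cardinals in $(2^\kappa,j(h)(\kappa))$, and $Q^*$ is a box in $\prod b^*$. By (F2) in $M$, for each system $D$ the set
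$$C_D=\{x\in\textstyle\prod b^*:j(D)_{s\kappa}/x\text{ is a large subset of }\prod a_s\}$$
is large in $M$.

By $(*)$, $M$ contains all subsets of each member of $b^*$. So in $V$, too, these members are regular, $Q^*$ is a box, and each $C_D$ is large. The members of $b^*$ exceed $(2^\kappa)^M\ge2^\kappa$. By (F1) in $V$, we can therefore choose
$$x_s\in Q^*\cap\bigcap_{D\text{ a system}}C_D.$$

**Step 3: intersect.** For a system $D$, define
$$D'_s=j(D)_{s\kappa}/x_s.$$
By the choice of the points $x_s$, and since $V_\kappa\subseteq M$, the family $D'$ is again a system. The operation $D\mapsto D'$ commutes with countable coordinatewise intersections, because $j$ does. Let
$$E=B\cap B'\cap B''\cap\cdots.$$
This is a system by (F1), and coordinatewise
$$E\subseteq B'\cap B''\cap\cdots=E'.$$
Consequently, if $y\in E_s\cap P_s$, then $(y,x_s)\in j(E)_{s\kappa}\cap j(P)_{s\kappa}$. As $j$ fixes $s$, $E_s$ and $P_s$, it follows that for $U$-almost all $\alpha$,
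$$\text{every member of }E_s\cap P_s\text{ extends to a member of }E_{s\alpha}\cap P_{s\alpha}.\tag{3}$$
By diagonal intersection, choose $A^*\subseteq A$ in $U$ such that (3) holds for every stem $s$ and every $\alpha\in A^*$ above $s$.

Suppose the generic filter contains $(t,A^*)$. By (F1), $E_t\cap P_t$ is nonempty. Starting from any of its members, (3) gives an increasing chain of functions
$$y_n\in E_{\vec\kappa\restriction n}\cap P_{\vec\kappa\restriction n}\qquad(n\ge|t|).$$
Their union $x$ lies in $\prod_{\lambda\in L}S_\lambda$, and $x{\restriction}(L\cap\kappa_n)\in B(L\cap\kappa_n)$ for all $n\ge|t|$. Since the sets $B(a)$ are closed under restriction, $x$ is as required. ∎

## 4. Collapsing

All posets have a largest element $1$. A poset is *$\nu$-closed* if decreasing sequences of length less than $\nu$ have lower bounds. A "name for a large set" is one that $1$ forces to be large. We use two elementary facts.

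**(S)** Suppose $\lambda$ is regular and uncountable and $|\mathbb P|<\lambda$. After forcing with $\mathbb P$, $\lambda$ is still regular, and every club of $\lambda$ contains a ground model club. Every stationary subset of $\lambda$ contains a ground model stationary set, being a union of fewer than $\lambda$ ground model sets.

**(E)** Suppose $\rho$ is an infinite cardinal, $|\mathbb P|,|I|\le\rho$, and $\mathbb R$ is $\rho^+$-closed. Let $\dot B$ be a $\mathbb P\times\mathbb R$-name for a subset of $I$. Then for densely many $r\in\mathbb R$, the condition $(1,r)$ forces $\dot B$ to equal some fixed $\mathbb P$-name.

For (E), note that the set $\{(i,p):p\Vdash_{\mathbb P}i\in\dot B\}$, computed in the extension by $\mathbb R$, belongs to the ground model by closure. Take any $r$ that decides it.

**Proposition 3.** Let $L=\{\lambda_0<\lambda_1<\cdots\}$, and put $\lambda_{-1}=\omega$. Suppose that each $\mathbb Q_n$ is $\lambda_{n-1}^+$-closed and has size less than $\lambda_n$. After forcing with the full-support product $\mathbb Q=\prod_n\mathbb Q_n$:

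1. each $\lambda_n$ is regular, and every stationary sequence on $L$ contains, coordinatewise, a stationary sequence from the ground model;
2. every Fubini stationary sequence on $L$ from the ground model is still Fubini stationary.

Hence $\mathbb Q$ preserves the statement that all stationary sequences on $L$ are Fubini stationary.

*Proof.* Put $I_n=\prod_{i<n}\lambda_i$ and $\mathbb P_n=\prod_{i<n}\mathbb Q_i$. Then $|I_n|,|\mathbb P_n|\le\lambda_{n-1}$ and $|\mathbb P_{n+1}|<\lambda_n$. By (E), the extensions by $\mathbb P_n$ and by $\mathbb Q$ have the same subsets of $\lambda_{n-1}$ and of $I_n$. So the conclusions of (S) hold for $\mathbb Q$ at every $\lambda_n$, and in particular old stationary sets remain stationary. Since $\mathbb Q$ adds no $\omega$-sequences of ground model sets, part 1 follows.

It also follows that largeness in $I_n$ is absolute between the extensions by $\mathbb P_n$, by $\mathbb P_{n+1}$ and by $\mathbb Q$. So (E) turns names for large subsets of $I_n$ into $\mathbb P_n$-names for large sets.

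Call $\sigma:I_n\to\mathbb P_n$ *triangular* if $\sigma(y)(i)$ depends only on $y(i),\dots,y(n-1)$. A map on $I_{n+1}=I_n\times\lambda_n$ is triangular exactly when it has the form
$$\sigma(y,\delta)=(\sigma^\delta(y),q^\delta),\tag{4}$$
where each $\sigma^\delta:I_n\to\mathbb P_n$ is triangular and $q^\delta\in\mathbb Q_n$. We order maps pointwise.

**Claim.** If $\sigma:I_n\to\mathbb P_n$ is triangular and $\dot B$ is a $\mathbb P_n$-name for a large subset of $I_n$, then there is a triangular $\bar\sigma\le\sigma$ such that $\{y:\bar\sigma(y)\Vdash y\in\dot B\}$ is large.

*Proof of the claim.* We use induction on $n$, the case $n=0$ being trivial. For $n+1$, write $\sigma$ as in (4). By (S), there is a club $C\subseteq\lambda_n$ such that $1$ forces $\dot B/\delta$ to be large for all $\delta\in C$.

For $\delta\in C$, use (E) to find $\bar q^\delta\le q^\delta$ and a $\mathbb P_n$-name $\dot B^\delta$ for a large set such that
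$$(1,\bar q^\delta)\Vdash\dot B/\delta=\dot B^\delta.$$
Apply the induction hypothesis to $\sigma^\delta$ and $\dot B^\delta$ to get $\bar\sigma^\delta$. Put $\bar\sigma(y,\delta)=(\bar\sigma^\delta(y),\bar q^\delta)$ for $\delta\in C$, and $\bar\sigma(y,\delta)=\sigma(y,\delta)$ otherwise. For each $\delta\in C$, we have $\bar\sigma(y,\delta)\Vdash(y,\delta)\in\dot B$ for a large set of $y$. This proves the claim.

For part 2, let $\langle S_\lambda\rangle$ be Fubini stationary, let $p\in\mathbb Q$, and let $\dot B_n$ be names for large subsets of $I_n$. By (E) and countable closure, after extending $p$ we may assume that each $\dot B_n$ is a $\mathbb P_n$-name for a large set.

Define triangular maps $\sigma_n:I_n\to\mathbb P_n$ recursively, starting with the unique map $\sigma_0$. Obtain $\sigma_{n+1}$ by applying the claim to $\dot B_{n+1}$ and the triangular map $(y,\delta)\mapsto(\sigma_n(y),p(n))$. The ground model sets
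$$B_n^*=\{y\in I_n:\sigma_n(y)\Vdash y\in\dot B_n\}$$
are then large. So there is $x\in\prod_nS_{\lambda_n}$ with $x{\restriction}n\in B_n^*$ for all $n$. The conditions
$$\sigma_n(x{\restriction}n)^\frown p{\restriction}[n,\omega)\qquad(n<\omega)$$
form a decreasing sequence starting with $p$. A lower bound forces $x{\restriction}n\in\dot B_n$ for all $n$. ∎

We now return to the setting of Section 3.

**Corollary 4.** In $V[\vec\kappa]$, let $\omega_1\le\nu_0\le\theta_0<\nu_1\le\theta_1<\cdots$ be cardinals with supremum $\kappa$, where $\nu_n$ is regular and $\theta_n^{<\nu_n}=\theta_n$. Let $G$ be generic over $V[\vec\kappa]$ for the full-support product $\prod_n\operatorname{Col}(\nu_n,\theta_n)$. Then:

1. the cardinals below $\kappa$ that are collapsed are exactly those in the intervals $(\nu_n,\theta_n]$;
2. $V[\vec\kappa][G]$ satisfies $\mathrm{MS}(L)$ for every admissible $L$ disjoint from $\bigcup_n[\nu_n,\theta_n]$.

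*Proof.* The $n$th factor is $\nu_n$-closed, has size $\theta_n$, and collapses $\theta_n$ to $\nu_n$. Put $\theta_{-1}=\omega$. If $\theta_{n-1}\le\rho<\nu_n$, then by (E) all subsets of $\rho$ lie in the extension by the first $n$ factors, whose product has size at most $\theta_{n-1}$. So $\rho^+$ is preserved, which gives part 1. Together with (S), this also shows that the members of $L$ stay regular.

For part 2, fix $\eta$ and discard the members of $L$ that are at most $\eta$. By Lemma 1, it suffices to show that all stationary sequences on $L$ are Fubini stationary in $V[\vec\kappa][G]$. This is automatic if $L$ is finite.

Otherwise $L=\{\lambda_0<\lambda_1<\cdots\}$ is cofinal in $\kappa$. Let $\mathbb Q_i$ be the product of the finitely many factors, possibly none, with $\lambda_{i-1}<\nu_n\le\theta_n<\lambda_i$. Each factor occurs in exactly one $\mathbb Q_i$, and $\mathbb Q_i$ is $\lambda_{i-1}^+$-closed of size less than $\lambda_i$. Now apply Propositions 2 and 3. ∎

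## 5. Proofs of the theorems

Suppose $\omega\le\tau<\kappa$ and $j:V\to M$ witnesses that $\kappa$ is $\tau$-strong. Then $(*)$ holds for $h(\alpha)=(2^{|\alpha|})^{+\tau}$. Indeed, every $\lambda<j(h)(\kappa)$ injects in $M$ into $V_{\kappa+1+\xi}$ for some $\xi<\tau$, and all subsets of that set belong to $V_{\kappa+\tau}\subseteq M$.

Below, successors are computed in $V$. In each use of Corollary 4 we have $\nu_n<\kappa_n$, and $\theta_n$ is $2^{\kappa_n}$ or $(2^{\kappa_n})^+$. So $\theta_n^{<\nu_n}=\theta_n$, by Hausdorff's formula in the second case.

**Proof of Theorem A.** Take $\tau=\omega+2$. In $V[\vec\kappa]$, put
$$\lambda_0=\omega_1,\qquad\theta_n=2^{\kappa_n},\qquad\lambda_{n+1}=\theta_n^{+\omega+1},\qquad\nu_n=\lambda_n^+.$$
The set $L=\{\lambda_n:n<\omega\}$ is admissible and avoids the intervals $[\nu_n,\theta_n]$. By Corollary 4, $\mathrm{MS}(L)$ holds in $V[\vec\kappa][G]$. The cardinals of that model strictly between $\lambda_n$ and $\lambda_{n+1}$ are
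$$\nu_n,\ \theta_n^+,\ \theta_n^{++},\ \dots,\ \theta_n^{+\omega}.$$
By induction, $\lambda_n$ is its $\aleph_{\omega\cdot n+1}$. ∎

**Proof of Theorem B.** Take $\tau=\omega$. Part 1 holds in $V[\vec\kappa]$ with $\mu_n=2^{\kappa_n}$, by Proposition 2 and Lemma 1.

For part 2, fix an infinite cardinal $\mu_0<\kappa$. First add a generic $g$ for $\operatorname{Col}(\omega,\mu_0^+)$, so that $\mu_0^{++}$ becomes $\aleph_1$. As this forcing is small, $j$ lifts to an embedding $V[g]\to M[g]$. Condition $(*)$ persists, since a name for a subset of $\lambda$ is coded by a subset of $\lambda\times\mu_0^+$. Over $V[g]$, add the Prikry sequence and apply Corollary 4 with
$$\mu_{n+1}=2^{\kappa_n},\qquad\nu_n=\mu_n^{+k_n},\qquad\theta_n=\mu_{n+1}^+.$$
The uncountable cardinals remaining below $\kappa$ are the $\mu_n^{+m}$ with $2\le m\le k_n$. Those with $m<k_n$ form an admissible set that avoids the intervals $[\nu_n,\theta_n]$, so MS holds for them. ∎

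**Proof of Theorem C.** Condition $(*)$ holds for $h(\alpha)=\sup_n|\alpha|^{+\tau_n+1}$. Take a Prikry sequence above $\sup_n\tau_n$, and apply Corollary 4 with
$$\nu_0=\omega_1,\qquad\theta_n=\kappa_n^+=2^{\kappa_n},\qquad\nu_{n+1}=\kappa_n^{+\tau_n+1}.$$
Each $L$ in the statement is a countable set of ordinals, so it belongs to $V[\vec\kappa]$. There it is admissible and avoids the intervals $[\nu_n,\theta_n]$. ∎

**Remark (the capturing hypothesis).** The general proposition of [1] assumes GCH and full Rudin–Keisler capturing up to $\sup_n\tau_n$ for a normal measure $U$, a property which [1] derives from strongness. That hypothesis also suffices for the conclusion of Theorem C. We used $(*)$ only to choose $x_s$ in Step 2, and Step 3 allows $j$ to depend on $s$, provided it induces $U$.

By Proposition 3 and Lemma 1, it suffices to treat sequences in $V[\vec\kappa]$ whose cofinalities are bounded below $\kappa$. This is because, by Easton's lemma, an ordinal of cofinality at most $\theta_n$ after the collapse had cofinality at most $\theta_n$ before it. Shrink each $S_\lambda$ so that it has constant cofinality and lies above the cardinal predecessor of $\lambda$.

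For each stem $s$, capturing then supplies an embedding $j:V\to M$ inducing $U$, and a point $x_s\in j(Q)_{s\kappa}$, with the following property. Each coordinate $\xi=x_s(\lambda)$ lies outside the hull $H\prec M$ generated by $\operatorname{ran}j$, the ordinals below $\xi$, and the higher coordinates of $x_s$. Since $\xi$ exceeds the predecessor of $\lambda$, the set $H\cap\lambda$ is an ordinal, and hence equals $\xi$. So $\xi$ lies in every club of $\lambda$ that belongs to $H$. Taking sections from the top coordinate down shows that $j(D)_{s\kappa}/x_s$ is large for every system $D$, as Step 2 requires.
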